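\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\bb}{{\bar\beta}}
\newcommand{\bmu}{\bar\mu}
\newcommand{\risk}{\mathfrak R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The minimax rate for classification under non-stationary label shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study binary classification from a fixed labelled sample and a stream of unlabelled covariates whose class probabilities drift over time. Reeve (2024) bounded the excess error at a single test time in terms of the total variation distance between the classes, provided that the labelled sample is large enough to estimate a transformed density ratio to within that distance. We remove this proviso and determine the minimax rate, up to constants, for all sample sizes and arbitrarily weak separation. The rate is governed by an effective information per observation, which is the minimum of three terms: a squared Hellinger-type distance, a term of two-sample testing type, and a geometric term which improves with the amount of unlabelled data. An adaptive classifier attains this rate up to logarithmic factors on every separable metric space. It pays only an iterated logarithm for adapting to the drift, and we prove that this payment is necessary.
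\end{abstract}

\section{Introduction}

A classifier is often trained once and then used on a population in which the frequencies of the classes keep changing. The label-shift model describes this situation by holding the class-conditional distributions $\mu_0$ and $\mu_1$ fixed while the label probability varies. The new label probability can then be recovered from unlabelled covariates \citep{saerens,lipton}. For a single target distribution, \citet{maity} obtained the minimax rates of non-parametric classification as a function of the sample sizes. For a drifting target, \citet{wu}, \citet{bai} and \citet{baby} used online learning to control regret averaged over time.

\citet{reeve} gave a guarantee for each individual test time, using a classifier which adapts to the smoothness of the drift. We know of no later improvement on that result. In it, the difficulty of recovering the label probability is measured by $\TV=\TV(\mu_0,\mu_1)$, and a window of $m$ unlabelled points is worth $m\,\TV^2/\log(m/\delta)$ at confidence $1-\delta$. The result applies only once the labelled sample is so large that the non-parametric estimation error is below a small multiple of $\TV$. Is total variation the right measure of separation? What can be achieved before the density ratio can be estimated? What does adaptation to the drift really cost?

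There is relevant work on stationary problems. The variance of a ratio estimator of the label probability depends on the function which is averaged \citep{vaz}, and the asymptotically best choice is tied to the Fisher information \citep{chow}. Finite-sample bounds for maximum likelihood, given estimates of the class-conditional distributions, appear in \citet{lecestre}. Closest to our second question is the work of \citet{gjps} on testing a mixture proportion with a fixed kernel, when all densities are bounded with respect to a base measure. Their two sample size conditions have the same form as the first two of our three terms. \citet{ghp} learn a separating function on one part of the data and test on the rest, for discrete, smooth-density and Gaussian models, and we follow this general plan. In our setting, however, only the density ratio is regular. The covariate distribution is an arbitrary unknown measure on a metric space, and this changes the answer.

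Our contributions are the following.
\begin{itemize}
\item We bound the excess error at a single test time under the four distributional assumptions of \citet{reeve}, with no condition on the sample sizes (Theorem~\ref{thm:upper}). An effective information $J$ takes the place of $\TV^2$. Under the sample size condition of the earlier theorem, $J$ is of the order of the squared Hellinger distance, which is at least $\TV^2$ and can be polynomially larger.
\item We determine the minimax rate up to constants (Theorem~\ref{thm:minimax}). In particular, all three terms in $J$ are necessary. The third shows that old unlabelled covariates can be valuable even when their label probabilities are unrelated to the present one. Our classifier makes use of them by giving them random labels.
\item We reduce the factor $\log(m/\delta)$ to $\log(\log(m)/\delta)$ and show that this is optimal (Theorem~\ref{thm:lil}).
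\end{itemize}

We also use several established tools. These are Lepski's method \citep{lepski} in the form given by \citet{gn}, geometric grids of time windows as in \citet{mu}, and nearest-neighbour arguments from \citet{cd}. The lower bounds use Assouad's method as in \citet{at}, the random-sign priors of \citet{ingster} and \citet{paninski}, and a mixture over scales in the manner of \citet{spokoiny}.

\section{Statistical setting}

Let $(\X,d)$ be a separable metric space. For $y\in\{0,1\}$ we observe $2n_y$ independent draws from a Borel distribution $\mu_y$, where $\mu_0\ne\mu_1$, and we put $n:=n_0\wedge n_1$. Independently of these samples, $(X_\ell,Y_\ell)_{\ell\ge0}$ are independent pairs in $\X\times\{0,1\}$, with $\pi_\ell:=\Prob(Y_\ell=1)$. We observe $X_0,\dots,X_{t-1}$ and construct a classifier $\hat\varphi:\X\to\{0,1\}$, possibly using randomisation. Its test error is the probability that $\hat\varphi(X_t)\ne Y_t$, given the data and the randomisation. We write $\mathcal E_t(\hat\varphi)$ for the test error minus the Bayes error.

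Let $\mu:=(\mu_0+\mu_1)/2$, and let $\eta:=\frac12\,d\mu_1/d\mu$ be the transformed density ratio. We work with the centred quantities
\[
u:=2\eta-1,\qquad \theta_\ell:=2\pi_\ell-1 .
\]
Norms and inner products of functions refer to $\mu$, and $\|\cdot\|$ is the $L^2(\mu)$ norm. The following assumptions are those of \citet{reeve}.

\begin{assumption}[Label shift]\label{a:shift}
Given $Y_\ell=y$, the covariate $X_\ell$ has law $\mu_y$.
\end{assumption}

Thus $X_\ell$ has law $(1+\theta_\ell u)\mu$. Since $\pi_t\mu_1-(1-\pi_t)\mu_0=(u+\theta_t)\mu$, the rule $\varphi^*:=\one\{u+\theta_t>0\}$ is a Bayes classifier, and
\begin{equation}\label{eq:excess}
\mathcal E_t(\hat\varphi)=\int_{\{\hat\varphi\neq\varphi^*\}}|u+\theta_t|\,d\mu .
\end{equation}
Fix an integer $\bb\ge1$, known to the learner.

\begin{assumption}[Temporal smoothness]\label{a:time}
There are $m\in\{1,\dots,t\}$, $\beta\in[0,\bb]$, $L\ge0$ and $\varpi:[0,1]\to\mathbb R$ such that $\pi_{t-i}=\varpi(i/m)$ for $0\le i\le m$. With $r:=\max\{\lceil\beta\rceil-1,0\}$, the function $\varpi$ is $r$ times differentiable and $|\varpi^{(r)}(s)-\varpi^{(r)}(s')|\le L|s-s'|^{\beta-r}$ for all $s,s'$.
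\end{assumption}

\begin{assumption}[Spatial smoothness]\label{a:space}
There are $\gamma\in(0,1]$ and $C_\gamma>0$ such that the following holds for $\mu$-almost every $x$. If $B$ and $\bar B$ are the open and closed balls of a common radius about $x$, and $\mu(\bar B)>0$, then
\[
\Bigl|u(x)-\frac1{\mu(\bar B)}\int_{\bar B}u\,d\mu\Bigr|\le 2C_\gamma\,\mu(B)^\gamma .
\]
\end{assumption}

Letting the radius grow shows that $\|u\|_\infty\le2C_\gamma$.

\begin{assumption}[Margin]\label{a:margin}
There is a non-decreasing $\psi:(0,\infty]\to(0,1]$ with $\psi(1)=1$ such that $\mu(0<|u+\theta_t|<2\zeta)\le\psi(\zeta)/\zeta$ for all $\zeta\in(0,1]$.
\end{assumption}

This always holds with $\psi(\zeta)=\zeta\wedge1$. We use it through the inequality
\begin{equation}\label{eq:margin}
\int|u+\theta_t|\,\one\{|u+\theta_t|<2\zeta\}\,d\mu\le2\psi(\zeta)\qquad(\zeta>0).
\end{equation}

We measure the separation of the classes by
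\[
H:=\|u\|=\Bigl(\frac12\int\frac{(d\mu_1-d\mu_0)^2}{d\mu_1+d\mu_0}\Bigr)^{1/2}.
\]
This is Le Cam's distance, which is within constant factors of the Hellinger distance. Since $\TV=\|u\|_1$ and $|u|\le1$, we have $\TV^2\le H^2\le\TV$.

Given a confidence level $\delta\in(0,1)$, we write
\[
\Lambda_r:=\log\frac{e\log(er)}{\delta},\qquad\text{so that }\Lambda_1=\log\frac e\delta .
\]
We let $\D:=\{1,2,4,\dots\}\cap[1,n^2]$, and $\clip$ denotes projection onto $[-1,1]$. Constants hidden by $\lesssim$ depend only on $\bb$, except in connection with Theorem~\ref{thm:minimax}, where they may depend on all the parameters fixed in that theorem.

\section{Methodology}\label{sec:method}

The inputs are $\bb$, the level $\delta$ and a tolerance $\varepsilon\in(0,1)$. We construct estimates $\hat u$ and $\hat\theta$, and return
\[
\hat\varphi:=\one\{\hat u+\hat\theta>0\}.
\]
If the samples are too small for an estimate to be defined, we set it to zero.

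We first balance the labelled data. For $i\le2n$ draw a fair sign $S_i$, and let $Z_i$ be the $i$th observation from class $(1+S_i)/2$. The pairs $(Z_i,S_i)$ are independent, with $Z_i\sim\mu$ and $\E(S_i\mid Z_i)=u(Z_i)$. The first $n$ are \emph{training} pairs and the others are \emph{validation} pairs.

To break ties, we give each observed covariate an independent uniform mark in $[0,1]$. Let $\bmu$ be the product of $\mu$ and the uniform law, and regard functions on $\X$ as functions of marked points. For $x\in\X$, order the marked points $z=(x',v)$ lexicographically by $(d(x,x'),v)$. We write $B_x(z)$ for the set of marked points which precede $z$.

We shall twice use the \emph{intersection rule} of \citet{gn}. Given a list of estimates $v_j$ with radii $r_j$, it finds the largest $j$ for which $\bigcap_{i\le j}[v_i-r_i,v_i+r_i]$ is non-empty, and returns the midpoint $\hat v$ of this intersection. For every $v\in\mathbb R$ and every $j$,
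\begin{equation}\label{eq:ici}
|v_i-v|\le r_i\ \text{ for all }i\le j\quad\Longrightarrow\quad|\hat v-v|\le2r_j,
\end{equation}
because $v$ and $\hat v$ then both lie in the $j$th interval.

\subsection{Estimating the transformed density ratio}

For $k<n$, let $\hat u_k(x)$ be the average sign of the $k$ training points nearest to $x$. Let $\kappa_0:=\log\{12|\D|/(\delta\varepsilon)\}$. Apply the intersection rule to the estimates $\hat u_k(x)$ with radii $8\sqrt{\kappa_0/k}$, taking $k\in\D\cap[1,n)$ in increasing order. The clipped output is $\hat u(x)$.

\subsection{Constructing a witness}\label{sec:witnessdef}

For every bounded $f$ we have
\begin{equation}\label{eq:linear}
\E f(X_\ell)=\mu(f)+\theta_\ell\ip fu .
\end{equation}
We therefore seek a \emph{witness} $f$ for which $\ip fu^2/\|f\|^2$ is large. Such a function need not be close to $u$, which is why we can dispense with a sample size condition.

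Let $R:=\lceil10^9\log(4/\delta)\rceil$, $n':=\lfloor n/(3R)\rfloor$ and $t':=\lfloor t/(4R)\rfloor$. We run $R$ rounds on disjoint data. Each round receives $n'$ training pairs, which we index by $i\le n'$, and a \emph{pool} of $2n'$ further training covariates. If $t'\ge n'$, it also receives a second pool, of $2t'$ covariates from $\{X_\ell:\ell<t/2\}$.

Consider a pool $W_1,\dots,W_{N'},V_1,\dots,V_{N'}$, where $N'\in\{n',t'\}$, and draw independent fair signs $\sigma_i$. For $M\in\D$ with $M\le N'$, put $B(x):=\bigcap_{j\le M}B_x(W_j)$ and
\begin{equation}\label{eq:g}
g^{\rm lab}_M(x):=\sum_{i\le n'}S_i\one\{Z_i\in B(x)\},\qquad
g^{\rm rnd}_M(x):=\sqrt{\frac{n'}{N'}}\sum_{i\le N'}\sigma_i\one\{V_i\in B(x)\}.
\end{equation}
Let $\mathcal G$ consist of these functions, over all rounds, pools and $M$, together with
\[
g_{k,y}:=\operatorname{sign}(\hat u_k)\,\one\{|\hat u_k|\ge2y\}\qquad(k\in\D,\ k<n,\ 1/y\in\D).
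\]
The candidates are $\F:=\{\clip(\pm\lambda g):g\in\mathcal G,\ 1/\lambda\in\D\}$. Our witness $\hat f$ is a maximiser over $\F$ of
\[
\hat Q(f):=\frac1n\sum_{i=n+1}^{2n}\bigl\{S_if(Z_i)-f(Z_i)^2\bigr\}.
\]
We write $b:=\ip{\hat f}u$. Let $\hat b$ and $\hat\mu(\hat f)$ be the averages of $S_i\hat f(Z_i)$ and of $\hat f(Z_i)$ over the validation pairs.

\subsection{Estimating the label probability}

If $\hat b\le0$, set $\hat\theta:=0$. Otherwise, for positive integers $q\le t/(2\bb)$, define
\[
v_q:=\frac1q\sum_{i=1}^q\sum_{j=1}^{\bb}(-1)^{j+1}\binom{\bb}{j}\hat f(X_{t-ij}),\qquad
r_q:=2^{\bb+1}\Biggl(4\sqrt{\frac{\hat b\kappa_q}{q}}+\frac{\kappa_q}q\Biggr),
\]
where $\kappa_q:=\log\{16(1+\log_2q)^2/\delta\}$. Let $\hat v$ be the output of the intersection rule along $q=1,2,4,\dots$. In view of \eqref{eq:linear}, we set
\[
\hat\theta:=\clip\bigl(\{\hat v-\hat\mu(\hat f)\}/\hat b\bigr).
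\]
The sums $v_q$ evaluate $\hat f$ only at covariates $X_\ell$ with $\ell\ge t/2$. These are independent of everything used in Section~\ref{sec:witnessdef}.

\section{A bound on the simple regret}

Let $A$ be a sufficiently large numerical constant, fixed in Section~\ref{sec:witness}. For $h>0$ put
\[
p(h):=\Bigl(\frac h{AC_\gamma}\Bigr)^{1/\gamma},\qquad
a=a(h):=\frac12\wedge\frac{(n+t)\,h\,p(h)}{\Lambda_1}.
\]
Averaging $u$ over a neighbourhood of mass $p(h)$ produces a bias much smaller than $h$. We define the \emph{effective information}
\begin{equation}\label{eq:J}
J(h):=\min\Bigl\{h^2,\ \frac{n\,h^4p(h)}{\Lambda_1},\ J_3(h)\Bigr\},
\end{equation}
where
\[
J_3(h):=\begin{cases}\infty&\text{if }nh\,p(h)\ge\Lambda_1,\\
a^2p(a)\,\one\{na^2p(a)\ge\log(en/\delta)\}&\text{otherwise.}\end{cases}
\]
With $J=J(H)$ and $\Lambda_n^\varepsilon:=\Lambda_n+\log(1/\varepsilon)$, let
\begin{align*}
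\Delta_{\rm lab}&:=C_\gamma^{\frac1{2\gamma+1}}\Bigl(\frac{\Lambda_n^\varepsilon}n\Bigr)^{\frac\gamma{2\gamma+1}}\vee\sqrt{\frac{\Lambda^\varepsilon_n}n}\vee\sqrt{\frac{\Lambda_n}{nJ}},&
\Delta_{\rm unl}&:=\sqrt{\frac{\Lambda_m}{mJ}}\vee L^{\frac1{2\beta+1}}\Bigl(\frac{\Lambda_m}{mJ}\Bigr)^{\frac\beta{2\beta+1}} .
\end{align*}
Both are taken to be infinite if $J=0$.

\begin{theorem}\label{thm:upper}
There is a constant $K$, depending only on $\bb$, with the following property. Under Assumptions \ref{a:shift}--\ref{a:margin}, for all $n,t\ge1$ and $\delta,\varepsilon\in(0,1)$, the classifier of Section~\ref{sec:method} satisfies
\[
\mathcal E_t(\hat\varphi)\le2\psi\bigl(K\{\Delta_{\rm lab}\vee\Delta_{\rm unl}\}\bigr)+2\varepsilon
\]
with probability at least $1-\delta$.
\end{theorem}

To compare this with Theorem 1 of \citet{reeve}, take $\varepsilon=\delta$. That theorem assumes, up to the value of a large constant $C$, that
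\begin{equation}\label{eq:burnin}
C_\gamma(\Lambda_n/n)^\gamma\le(\TV/C)^{2\gamma+1}.
\end{equation}
Its conclusion has the same form as ours, with $\Lambda_n/J$ replaced by $\log(n/\delta)/\TV^2$ and $\Lambda_m/J$ replaced by $\log(m/\delta)/\TV^2$. If \eqref{eq:burnin} holds with $C\ge A$, then $nH^2p(H)\ge\Lambda_1$, so $J=H^2\ge\TV^2$. Theorem~\ref{thm:upper} therefore contains the earlier bound, up to constants.

The gain can be polynomial even with $C_\gamma=1$. Take three equidistant points, with $u=\pm s$ on two points of mass $s^{1/\gamma}$ and $u=0$ on the third. Then $H^2/\TV^2=s^{-1/\gamma}/2$, and the effective window length is multiplied by this factor. The other two terms of \eqref{eq:J} describe what happens when \eqref{eq:burnin} fails.

\section{Optimality of the bound}

Fix $\gamma\in(0,1]$, $C_\gamma\ge1$, $\beta\in[0,\bb]$ and $\alpha\ge1$. Let $\X$ be the Hilbert space $\ell^2$, and let $n_0=n_1=n$. Consider the class $\mathcal P$ of all models with $H\ge h$ which satisfy Assumptions \ref{a:shift}--\ref{a:margin} with given $m$ and $L$, and with the polynomial margin function
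\[
\psi(\zeta)=\min\{1,\ \zeta,\ \zeta_0(\zeta/\zeta_0)^\alpha\}.
\]
When $\alpha=1$ the margin assumption is vacuous and $\zeta_0$ plays no role. The minimax excess error is
\[
\risk:=\inf\Bigl\{r\ge0:\ \inf_{\hat\varphi}\sup_{\mathcal P}\Prob\{\mathcal E_t(\hat\varphi)>r\}\le1/5\Bigr\}.
\]
Put $E(h):=\{(n+t)h^{1+1/\gamma}\}^{2+1/\gamma}$, and define
\begin{align*}
J_*(h)&:=\min\Bigl\{h^2,\ \ nh^{4+1/\gamma},\ \ E(h)\,\one\{nE(h)\ge\log(en)\}\Bigr\},\\
D(I)&:=1\wedge\Bigl[\{(n\wedge m)I\}^{-\frac12}\vee L^{\frac1{2\beta+1}}(mI)^{-\frac\beta{2\beta+1}}\Bigr],\qquad D(0):=1,\\
\Delta_*(h)&:=n^{-\frac\gamma{2\gamma+1}}\vee D(J_*(h)).
\end{align*}

\begin{theorem}\label{thm:minimax}
There is a constant $K$, depending only on $(\gamma,C_\gamma,\bb,\alpha)$, such that for all $n\ge1$, $1\le m\le t$, $L\ge0$, $h\in(0,2^{-7}]$ and $\zeta_0\in(0,h/4]$,
\[
K^{-1}\psi\bigl(\Delta_*(Kh)\bigr)\le\risk\le K\,\psi\bigl(\Delta_*(h/K)\bigr).
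\]
The upper bound holds on every separable metric space.
\end{theorem}

The constant appears inside $\Delta_*$ only because of the jump in the indicator. The upper bound uses a version of our classifier which is tuned to the parameters. With fixed $\delta$ and $\varepsilon=n^{-\alpha}$, Theorem~\ref{thm:upper} gives the same rate adaptively, up to logarithmic factors.

For an illustration, take $m=t=n$, $L=0$ and $\alpha=1$. Up to a logarithmic factor in the second term, the critical separation for consistent classification is
\[
n^{-\frac{2\gamma}{4\gamma+1}}\ \vee\ n^{-\frac{\gamma(3\gamma+1)}{(\gamma+1)(2\gamma+1)}} .
\]
Both terms are polynomially smaller than the separation $n^{-\gamma/(2\gamma+1)}$ required by \eqref{eq:burnin}. The first is the classical testing rate of \citet{ingster}. The second is the larger when $\gamma<(\sqrt{33}-1)/16$. It arises because a rare point may be a near neighbour of a large part of the population, and may be the only clue to how that part is labelled. The learner needs to see such a point but does not need its label. This explains the total sample size $n+t$ in $E(h)$.

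We note the scope of the lower bound. Its third term uses point sets of growing dimension, and we do not claim that this term is necessary in a fixed Euclidean space. For $\alpha>1$ the margin is taken on the scale of the separation, and we do not treat $\zeta_0\gg h$. This scale is natural, since three quarters of the mass has $|u|\le2H$. Consequently the margin assumption can hold for all $\pi_t$ near $1/2$ only if $\zeta_0\lesssim H$.

Our last result shows that $\Lambda_m$ cannot be replaced by a factor of smaller order in Theorem~\ref{thm:upper}, even if the class-conditional distributions are known.

\begin{theorem}\label{thm:lil}
There is a numerical constant $t_0$ such that the following holds. Fix $\mu_0\neq\mu_1$ with $\mu(u=0)\ge1/2$, let $\delta\le1/4$, and let $t\ge t_0$ satisfy $H^2\sqrt t\ge\Lambda_t$. For every classifier there are $m\in[\sqrt t,t]$ and label probabilities with $\pi_{t-m}=\dots=\pi_t$ such that
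\[
\Prob\Bigl\{\mathcal E_t(\hat\varphi)\ge\frac1{16}\sqrt{\frac{\Lambda_m}{mH^2}}\Bigr\}>\delta .
\]
\end{theorem}

\section{The proof structure for the upper bounds}

There is one proposition for each stage of the method. Assumptions \ref{a:shift}--\ref{a:space} are in force throughout. We have made no attempt to optimise numerical constants.

\begin{prop}\label{p:ratio}
With probability at least $1-\delta/4$, the bound
\[
|\hat u-u|\lesssim C_\gamma^{\frac1{2\gamma+1}}(\Lambda^\varepsilon_n/n)^{\frac\gamma{2\gamma+1}}\vee\sqrt{\Lambda_n^\varepsilon/n}
\]
holds outside a set of $\mu$-measure at most $\varepsilon$.
\end{prop}

\begin{prop}\label{p:witness}
There is a numerical constant $K_0$ such that, if $0<h\le H$ and $nJ(h)\ge K_0\Lambda_n$, then with probability at least $1-\delta/2$,
\begin{equation}\label{eq:good}
\begin{gathered}
b\gtrsim J(h),\qquad\|\hat f\|^2\le2b,\qquad|\hat b-b|\le b/2,\\
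|\hat b-b|+|\hat\mu(\hat f)-\mu(\hat f)|\lesssim\sqrt{b\Lambda_n/n}.
\end{gathered}
\end{equation}
The same statement holds with $\Lambda_1$ in place of $\Lambda_n$ if $\hat Q$ is maximised over a subfamily $\F_h\subseteq\F$ whose indices depend only on $(n,t,\delta,\gamma,C_\gamma,h)$.
\end{prop}

\begin{prop}\label{p:track}
Condition on the data and randomisation used in Section~\ref{sec:witnessdef}. If $J(H)>0$ and \eqref{eq:good} holds with $h=H$, then $|\hat\theta-\theta_t|\lesssim\Delta_{\rm lab}\vee\Delta_{\rm unl}$ with probability at least $1-\delta/4$.
\end{prop}

Proposition~\ref{p:witness} is the main step. A nearest-neighbour sum has a useful correlation with $u$ on average, but in a general metric space this correlation can have a very large variance. Lemma~\ref{l:dichotomy} shows that a large variance is itself useful, because a sum with random labels is then correlated with $u$. The argument needs a bound on $\|u\|_\infty$. If that bound fails, smoothness forces $|u|$ to be large on a sizeable set, which can be found by thresholding (Lemma~\ref{l:peak}).

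We use Bernstein's inequality in the following form \citep[Theorem 2.10]{blm}. If the $\xi_i$ are independent, $|\xi_i|\le B$ and $\sum_i\E\xi_i^2\le V$, then
\begin{equation}\label{eq:bern}
\Prob\Bigl\{\Bigl|\sum_i(\xi_i-\E\xi_i)\Bigr|>\sqrt{2V\kappa}+B\kappa\Bigr\}\le2e^{-\kappa}\qquad(\kappa>0).
\end{equation}
We also use the Paley--Zygmund inequality: $\Prob(\xi\ge\E\xi/2)\ge(\E\xi)^2/(4\E\xi^2)$ for $\xi\ge0$.

\section{Estimating the transformed density ratio}

\begin{lemma}\label{l:balls}
The following hold for $\mu$-almost every $x$.
\begin{enumerate}
\item[(i)] If $Z\sim\bmu$, then $\bmu(B_x(Z))$ is uniform on $[0,1]$.
\item[(ii)] For every $z$, $\ \bigl|\int_{B_x(z)}\{u-u(x)\}\,d\bmu\bigr|\le2C_\gamma\,\bmu(B_x(z))^{1+\gamma}$.
\item[(iii)] For $1\le k<n$ and $y>0$, $\ \Prob\{|\hat u_k(x)-u(x)|>4C_\gamma(k/n)^\gamma+y\}\le3e^{-ky^2/16}$.
\end{enumerate}
\end{lemma}

\begin{proof}
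Let $z=(x',v)$, and let $B$ and $\bar B$ be the open and closed balls of radius $d(x,x')$ about $x$. For a function on $\X$, the integral over $B_x(z)$ is $(1-v)\int_B+v\int_{\bar B}$. In particular, $\bmu(B_x(Z))$ is the randomised probability integral transform of $d(x,Z)$, which gives (i).

By Assumption~\ref{a:space}, the integral of $u-u(x)$ over $\bar B$ has modulus at most $2C_\gamma\mu(B)^\gamma\mu(\bar B)$. Since $B$ is an increasing union of closed balls, the integral over $B$ has modulus at most $2C_\gamma\mu(B)^{1+\gamma}$. This gives (ii).

For (iii) we may assume that $y<2$. Let $Z$ be the $(k+1)$th nearest training point. By (i) and Chernoff's bound, $\bmu(B_x(Z))>2k/n$ with probability at most $e^{-k/4}\le e^{-ky^2/16}$. Given $Z$, the sum of the $k$ nearer signs is distributed as a sum of independent signs whose mean is the average of $u$ over $B_x(Z)$. By Hoeffding's inequality, $\hat u_k(x)$ differs from this mean by more than $y$ with probability at most $2e^{-ky^2/2}$. Now apply (ii).
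\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ratio}]
Let $k_0:=(\kappa_0n^{2\gamma}/C_\gamma^2)^{1/(2\gamma+1)}$. Since $\kappa_0\lesssim\Lambda_n^\varepsilon$, it suffices to obtain the bound $\sqrt{\kappa_0/(k_0\wedge n)}$ up to a constant. This is trivial if $k_0<1$ or $n=1$.

Otherwise, fix $x$. By Lemma~\ref{l:balls}(iii), with probability at least $1-\delta\varepsilon/4$,
\[
|\hat u_k(x)-u(x)|\le4C_\gamma(k/n)^\gamma+4\sqrt{\kappa_0/k}\qquad\text{for all }k\in\D\cap[1,n).
\]
For $k\le k_0$ the right side is at most $8\sqrt{\kappa_0/k}$. Applying \eqref{eq:ici} at the largest such $k$ gives the required bound at $x$. Fubini's theorem and Markov's inequality complete the proof.
\end{proof}

\section{Finding a witness}\label{sec:witness}

Let $A_0:=2^{14}$ and $p_0(h):=\{h/(A_0C_\gamma)\}^{1/\gamma}$. For $A\ge A_0$ we have
\begin{equation}\label{eq:p0}
p_0(h)\ge(A/A_0)\,p(h),
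\end{equation}
and $p_0(h)\le2/A_0$ whenever $h\le\|u\|_\infty$. We measure the quality of a candidate by
\[
Q(f):=\ip fu-2\|f\|^2 .
\]
The map $s\mapsto su(x)-2s^2$ is concave, with its maximum in $[-1,1]$. Hence $Q(\clip f)\ge Q(f)$.

\begin{lemma}[True labels or random labels]\label{l:dichotomy}
Consider one round and one pool, with $N'\ge n'\ge1$. Suppose that every point of the pool has a density in $[1/2,3/2]$ with respect to $\bmu$, and that
\[
M\ge1/p_0(H),\qquad\|u\|_\infty\le N'H/M .
\]
Put $k:=n'/M$. With probability at least $10^{-9}$, some $g\in\{g^{\rm lab}_M,g_M^{\rm rnd}\}$ satisfies
\begin{equation}\label{eq:dich}
|\ip gu|\ge10^{-4}kH^2,\qquad\|g\|^2\le10^{10}k(1+kH^2).
\end{equation}
\end{lemma}

\begin{proof}
Since $H\le\|u\|_\infty$, the hypothesis implies $M\le N'$, so the functions are defined.

\emph{Step 1: the neighbourhoods.} Put
\[
s(x):=M\bmu(B(x)),\qquad\bar u(x):=M\int_{B(x)}u\,d\bmu .
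\]
The set $B(x)$ is the smallest of the nested sets $B_x(W_j)$, $j\le M$. Lemma~\ref{l:balls}(i) therefore gives $\Prob\{s(x)<y\}\le3y/2$ and $\Prob\{s(x)>y\}\le e^{-y/2}$. Thus $\E s(x)\le2$, $\E s(x)^2\le8$ and $\E s(x)^{2+2\gamma}\le384$. By Lemma~\ref{l:balls}(ii),
\[
|\bar u-su|\le2C_\gamma M^{-\gamma}s^{1+\gamma}\le(2H/A_0)\,s^{1+\gamma}.
\]
By Fubini's theorem and Markov's inequality, each of the bounds
\[
\int_{\{s<1/24\}}u^2\,d\mu\le\frac{H^2}2,\qquad\mu(s)\le16,\qquad\|su\|\le8H,\qquad\|\bar u-su\|\le\frac H{96}
\]
fails with probability at most $1/8$. Condition on $W_1,\dots,W_M$, and suppose that all four hold. This has probability at least $1/2$. Then
\[
\ip{\bar u}u\ge\frac{H^2}{48}-\frac{H^2}{96}=\frac{H^2}{96},\qquad\|\bar u\|\le9H .
\]
Expanding the squares in \eqref{eq:g} gives
\begin{equation}\label{eq:norms}
\E\|g_M^{\rm lab}\|^2\le k^2\|\bar u\|^2+k\mu(s)\le81k^2H^2+16k,\qquad\E\|g_M^{\rm rnd}\|^2\le\tfrac32k\mu(s)\le24k .
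\end{equation}
Define $F(z):=M\int u(x)\one\{z\in B(x)\}\,d\mu(x)$. Then $|F|\le MH$, $\int Fu\,d\bmu=\ip{\bar u}u$, and
\[
\ip{g_M^{\rm lab}}u=\frac k{n'}\sum_{i\le n'}S_iF(Z_i),\qquad
\ip{g_M^{\rm rnd}}u=\frac k{\sqrt{n'N'}}\sum_{i\le N'}\sigma_iF(V_i).
\]
Set $T:=\sqrt{n'N'}\,H^2$, $\ \xi:=1\wedge(F/T)^2$ and $\epsilon_0:=10^{-6}$.

\emph{Step 2: the case $N'\bmu(\xi)\le\epsilon_0$.} Let $U:=\{|F|>T\}$. Then $\bmu(U)\le\epsilon_0/N'$ and $\int_{U^c}F^2\,d\bmu\le\epsilon_0n'H^4$. By the hypothesis on $\|u\|_\infty$,
\[
\Bigl|\int_UFu\,d\bmu\Bigr|\le MH\|u\|_\infty\,\bmu(U)\le\epsilon_0H^2 .
\]
So the average of $S_iF(Z_i)\one\{Z_i\notin U\}$ over $i\le n'$ has mean at least $H^2/100$ and variance at most $\epsilon_0H^4$. By Chebyshev's inequality, it is at least $H^2/200$ with probability at least $0.96$. The probability that some $Z_i$ lies in $U$ is at most $n'\epsilon_0/N'\le\epsilon_0$. Together with \eqref{eq:norms} and Markov's inequality, this shows that $g^{\rm lab}_M$ satisfies \eqref{eq:dich} with conditional probability at least $1/2$.

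\emph{Step 3: the case $N'\bmu(\xi)>\epsilon_0$.} The sum $\Xi:=\sum_i\xi(V_i)$ satisfies $\E\Xi\ge\epsilon_0/2$ and $\E\Xi^2\le(\E\Xi)^2+\E\Xi$. By the Paley--Zygmund inequality, $\Xi\ge\epsilon_0/4$ with probability at least $\epsilon_0/10$. On that event $\sum_iF(V_i)^2\ge\epsilon_0T^2/4$.

The fourth moment of a Rademacher sum is at most three times its squared variance. Hence, given the $V_i$, we have $\{\sum_i\sigma_iF(V_i)\}^2\ge\frac12\sum_iF(V_i)^2$ with probability at least $1/12$. It follows that
\[
\Prob\bigl\{|\ip{g^{\rm rnd}_M}u|\ge kH^2\sqrt{\epsilon_0/8}\bigr\}\ge\epsilon_0/120 .
\]
By \eqref{eq:norms}, $\Prob\{\|g_M^{\rm rnd}\|^2>10^{10}k\}\le\epsilon_0/240$. So $g_M^{\rm rnd}$ satisfies \eqref{eq:dich} with conditional probability at least $\epsilon_0/240$.

In both cases the conditional probability of success is at least $\epsilon_0/240$, and $\epsilon_0/480\ge10^{-9}$.
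\end{proof}

\begin{lemma}\label{l:peak}
There is a numerical constant $K_1$ such that the following holds. Suppose that $0<a\le\|u\|_\infty$ and $na^2p_0(a)\ge K_1\log(en/\delta)$. Let $k\in(np_0(a)/2,np_0(a)]$ and $y\in(a/12,a/6]$ be integer powers of two. Then $f:=yg_{k,y}/4$ belongs to $\F$, and $Q(f)\gtrsim a^2p_0(a)$ with probability at least $1-\delta/4$.
\end{lemma}

\begin{proof}
For large $K_1$, the hypotheses give $1\le k<n$ and $4/y\le48\sqrt n\le n^2$. Hence $f\in\F$.

Write $\bar a:=\|u\|_\infty$. Choose $x$ as in Lemma~\ref{l:balls} with $|u(x)|\ge7\bar a/8$. By part (i) of that lemma, there is $z$ with $p_0(\bar a)\le\bmu(B_x(z))\le2p_0(\bar a)$. By part (ii), the average of $u$ over $B_x(z)$ has modulus at least $3\bar a/4$. So $|u|\ge\bar a/2$ on at least half of this set, and
\[
\mu(|u|\ge a/2)\ge p_0(a)/2 .
\]
Next, $4C_\gamma(k/n)^\gamma\le4a/A_0\le y/2$. For large $K_1$, Lemma~\ref{l:balls}(iii) gives
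\[
\Prob\{|\hat u_k(x)-u(x)|>y\}\le3e^{-ky^2/64}\le\delta/(4n^2)
\]
for almost every $x$. Thus $\mu(|\hat u_k-u|>y)\le n^{-2}$ with probability at least $1-\delta/4$.

Consider a point at which $|\hat u_k-u|\le y$. Either $f=0$ there, or $fu-2f^2\ge y^2/8$. The second alternative holds if $|u|\ge a/2$. At all other points $fu-2f^2\ge-3$. Therefore $Q(f)\ge p_0(a)y^2/16-4n^{-2}\gtrsim a^2p_0(a)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:witness}]
Let $M$ be the power of two in $[1/p_0(h),2/p_0(h))$, and put $k:=n'/M$. Let $\lambda$ be the power of two in $(\lambda_0/2,\lambda_0]$, where
\[
\lambda_0:=\frac{10^{-14}h^2}{4(1+kh^2)} .
\]
The bound $nJ(h)\ge K_0\Lambda_1$ implies $n\ge nh^2\ge K_0\Lambda_1$ and $n^2p(h)\ge K_0$. For large $K_0$ it follows that $M\in\D$, that $1/\lambda\in\D$, and that
\[
n'\gtrsim n/\Lambda_1,\qquad n'\vee t'\gtrsim(n+t)/\Lambda_1 .
\]
Let $\F_h$ consist of the functions $\clip(\pm\lambda g^{\rm lab}_M)$ and $\clip(\pm\lambda g_M^{\rm rnd})$ from all rounds and pools, and of the function in Lemma~\ref{l:peak} with $a=a(h)$, whenever these belong to $\F$. Thus $|\F_h|\le8R+1$. We claim that
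\begin{equation}\label{eq:exists}
\max_{f\in\F_h}Q(f)\gtrsim J(h)\qquad\text{with probability at least }1-\delta/4 .
\end{equation}
We take the numerical constant $A$ so large that \eqref{eq:p0} justifies the inequalities in the following three cases.
\begin{enumerate}
\item[(a)] Suppose that $nh\,p(h)\ge\Lambda_1$. Then $n'H/M\ge1$, so Lemma~\ref{l:dichotomy} applies to the pool of training covariates.
\item[(b)] Suppose that (a) fails and $\|u\|_\infty\le a(h)$. As $a(h)\le1/2$, the densities $1+\theta_\ell u$ lie in $[1/2,3/2]$. Moreover $(n'\vee t')H/M\ge a(h)$. So Lemma~\ref{l:dichotomy} applies to the larger pool.
\item[(c)] Suppose that (a) fails and $\|u\|_\infty>a=a(h)$. Since $J(h)>0$, we have $na^2p(a)\ge\log(en/\delta)$. So Lemma~\ref{l:peak} applies, and gives \eqref{eq:exists}.
\end{enumerate}
In cases (a) and (b), the rounds are independent, so some round produces a function $g$ satisfying \eqref{eq:dich} with probability at least $1-\delta/4$. Since $h^2/(1+kh^2)\le H^2/(1+kH^2)$, the appropriate sign gives
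\[
Q(\clip(\pm\lambda g))\ge\tfrac12\,10^{-4}\lambda kH^2\gtrsim h^2\wedge kh^4\gtrsim J(h).
\]
This proves \eqref{eq:exists}.

Let $\F'\in\{\F,\F_h\}$ be the family over which $\hat Q$ is maximised, and put $\kappa:=\log(24|\F'|/\delta)$. Then $\kappa\lesssim\Lambda_n$ for $\F$, and $\kappa\lesssim\Lambda_1$ for $\F_h$. The validation pairs are independent of $\F'$. By \eqref{eq:bern}, the following hold for all $f\in\F'$ with probability at least $1-\delta/4$. First,
\[
\bigl|\hat Q(f)-\ip fu+\|f\|^2\bigr|\le\sqrt{8\|f\|^2\kappa/n}+2\kappa/n\le\|f\|^2/2+6\kappa/n .
\]
Second, the validation averages of $S_if(Z_i)$ and of $f(Z_i)$ are within $\sqrt{2\|f\|^2\kappa/n}+\kappa/n$ of their means.

On this event and that of \eqref{eq:exists}, for large $K_0$,
\[
b-\tfrac12\|\hat f\|^2\ge\hat Q(\hat f)-\frac{6\kappa}n\ge\max_{f\in\F_h}Q(f)-\frac{12\kappa}n\gtrsim J(h).
\]
This gives the first two claims in \eqref{eq:good}. For large $K_0$ it also gives $nb\ge36\kappa$. Each of the two validation errors for $\hat f$ is then at most $3\sqrt{b\kappa/n}\le b/2$, which gives the remaining claims.
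\end{proof}

\section{Estimating the label probabilities}

In this section we condition as in Proposition~\ref{p:track}, and write $v:=\mu(\hat f)+\theta_tb$. If $b>0$ and $|\hat b-b|\le b/2$, then
\begin{equation}\label{eq:ratio}
|\hat\theta-\theta_t|\le2\wedge\frac2b\Bigl\{|\hat v-v|+|\hat\mu(\hat f)-\mu(\hat f)|+|\hat b-b|\Bigr\}.
\end{equation}

\begin{lemma}\label{l:window}
Suppose that $\|\hat f\|^2\le2b$ and $1\le q\le m/(2\bb)$. With probability at least $1-2e^{-\kappa}$,
\[
|v_q-v|\le B_q+2^{\bb}\Bigl(\sqrt{\frac{8b\kappa}q}+\frac\kappa q\Bigr),\qquad\text{where }B_q:=2^{\bb+1}bL\Bigl(\frac{\bb q}m\Bigr)^\beta .
\]
\end{lemma}

\begin{proof}
Write $v_q=\sum_{s=1}^{\bb q}w_s\hat f(X_{t-s})$. Then $|w_s|\le2^{\bb}/q$ and $\sum_s|w_s|\le2^{\bb}$. A finite difference of order $\bb$ annihilates every polynomial $P$ of degree less than $\bb$, so $\sum_sw_sP(s)=P(0)$ for such $P$. The Taylor polynomial of $\varpi$ at zero, of degree $r<\bb$, differs from $\varpi$ by at most $L(s/m)^\beta$ at $s/m$. By \eqref{eq:linear}, it follows that $|\E v_q-v|\le B_q$. Finally, $\E\hat f(X_\ell)^2\le2\|\hat f\|^2\le4b$, so \eqref{eq:bern} applies with $V=4^{\bb+1}b/q$ and $B=2^{\bb}/q$.
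\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:track}]
Here $q$ ranges over powers of two. We have $\sum_q2e^{-\kappa_q}\le\delta/4$ and $b\le2\hat b$. By Lemma~\ref{l:window}, with probability at least $1-\delta/4$,
\[
|v_q-v|\le B_q+r_q/2\qquad\text{for all }q\le m/(2\bb).
\]
Call $q$ \emph{admissible} if $q\le m/(2\bb)$ and $B_q\le r_q/2$. Since $B_q$ is non-decreasing and $r_q/2\le r_{2q}\le r_q$, the admissible values form an initial segment.

If no $q$ is admissible, then $m<2\bb$ or $Lm^{-\beta}\gtrsim1$. In either case $\Delta_{\rm unl}\gtrsim1$, and there is nothing to prove.

Otherwise let $q$ be the largest admissible value. By \eqref{eq:ici}, $|\hat v-v|\le2r_q$. Put $y:=1\wedge(r_q/b)$. Since $\kappa_q\lesssim\Lambda_m$, we have $y^2\lesssim\Lambda_m/(bq)$. If $2q>m/(2\bb)$, this gives $y^2\lesssim\Lambda_m/(bm)$. If not, then $B_{2q}>r_{2q}/2\ge r_q/4$, so $y\lesssim L(q/m)^\beta$. Eliminating $q$ gives
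\[
y^{2\beta+1}\lesssim L\{\Lambda_m/(bm)\}^\beta .
\]
As $b\gtrsim J$, we have $y\lesssim\Delta_{\rm unl}$ in both cases. Now combine \eqref{eq:ratio} with \eqref{eq:good}.
\end{proof}

\section{Proof of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $\Delta:=\Delta_{\rm lab}\vee\Delta_{\rm unl}$. If $nJ<K_0\Lambda_n$, then $K\Delta\ge1$ for $K\ge\sqrt{K_0}$, and the bound is trivial. Otherwise Propositions \ref{p:ratio}--\ref{p:track} apply. With probability at least $1-\delta$, we have $|\hat u-u|+|\hat\theta-\theta_t|<2K\Delta$ outside a set of measure at most $\varepsilon$. Outside this set, $\hat\varphi\ne\varphi^*$ implies $|u+\theta_t|<2K\Delta$. The result follows from \eqref{eq:excess} and \eqref{eq:margin}.
\end{proof}

In the setting of Theorem~\ref{thm:minimax} we write $\rho_n:=n^{-\gamma/(2\gamma+1)}$. We use repeatedly that $\psi(c\zeta)\le c^\alpha\psi(\zeta)$ for $c\ge1$, and that $\zeta^\alpha\le\psi(\zeta)\le\zeta$ for $\zeta\le1$.

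\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:minimax}]
Take $\delta=1/10$, $J:=J(h)$ and $\Delta:=\Delta_*(h/K_2)$, for a large constant $K_2$. We may assume that $\Delta$ is below a small constant, since otherwise the bound is trivial. In particular, $n$ is large.

The quantity $a(h)^2p(a(h))$ is of order $E(h)\wedge1$. So for large $K_2$, the indicator in $J_3(h)$ equals one whenever the indicator in $J_*(h/K_2)$ does. Hence $J\gtrsim J_*(h/K_2)$, and $nJ\ge K_0\Lambda_1$.

Choose the witness from $\F_h$. Replace $\hat v$ by $v_q$, where
\[
q:=\lfloor q_0\rfloor,\qquad q_0:=\frac m{2\bb}\wedge\Bigl(\frac{m^{2\beta}}{L^2J}\Bigr)^{\frac1{2\beta+1}} .
\]
We have $(q_0J)^{-1/2}+L(q_0/m)^\beta\lesssim\Delta$, which also shows that $q_0\ge1$. Proposition~\ref{p:witness}, Lemma~\ref{l:window} with $\kappa=\log40$, and \eqref{eq:ratio} now give $|\hat\theta-\theta_t|\le K_3\Delta$ with probability at least $9/10$, for a constant $K_3$.

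Replace $\hat u$ by $\hat u_k$, with $k:=\lfloor\rho_n^{-2}\rfloor$. After enlarging $K_3$, Lemma~\ref{l:balls}(iii) gives $\Prob\{|\hat u_k(x)-u(x)|\ge yK_3\Delta\}\le3e^{-y^2}$ for $y\ge1$. When $|\hat\theta-\theta_t|\le K_3\Delta$, the excess error is at most
\[
\int|u+\theta_t|\,\one\{|u+\theta_t|\le K_3\Delta+|\hat u_k-u|\}\,d\mu .
\]
Split the range of $|u+\theta_t|$ at the points $2^jK_3\Delta$, $j\ge1$. By \eqref{eq:margin}, the integral has expectation at most
\[
2\psi(K_3\Delta)+\sum_{j\ge1}6\,\psi(2^jK_3\Delta)\,e^{-4^{j-1}}\lesssim\psi(\Delta).
\]
Markov's inequality at level $1/10$ completes the proof.
\end{proof}

\section{Proof of the lower bounds}

\subsection{A reduction to testing}

We specify the geometry of a finite set by declaring some pairs \emph{close}, some other pairs \emph{linked}, and all remaining pairs \emph{far}. Any such specification can be realised in $\ell^2$ with corresponding distances $d_1<d_2<d_3$. To see this, take unit vectors whose inner products are $2\epsilon$, $\epsilon$ and $0$ respectively. The proposed Gram matrix is positive definite for small $\epsilon>0$.

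A \emph{template} consists of a finitely supported probability measure $\nu$ and a function $\phi$ such that $\nu(\phi)=0$, $|\phi|\le1/4$, $\nu(\phi^2)\ge2h^2$ and
\begin{equation}\label{eq:template}
\Bigl|\phi(x)-\frac1{\nu(\bar B)}\int_{\bar B}\phi\,d\nu\Bigr|\le\nu(B)^\gamma
\end{equation}
for all open and closed balls $B,\bar B$ of a common radius about a point $x$ of the support. In our constructions it suffices to check the radii $d_1,d_2,d_3$. At radius $d_3$ the average is zero.

Given a template and $|\vartheta|\le1/2$, define
\[
\mu_1:=\{1+(1-\vartheta)\phi\}\nu,\qquad\mu_0:=\{1-(1+\vartheta)\phi\}\nu .
\]
Then $\mu=(1-\vartheta\phi)\nu$ and $u=\phi/(1-\vartheta\phi)$. Consequently,
\[
\mu\ge\tfrac78\nu,\qquad\tfrac89|\phi|\le|u|\le\tfrac87|\phi|,\qquad H^2\ge\tfrac89\nu(\phi^2)\ge h^2 .
\]
The map $s\mapsto s/(1-\vartheta s)$ sends the $\nu$-average of $\phi$ over a set to the $\mu$-average of $u$ over that set. It is $(8/7)^2$-Lipschitz on $[-1/4,1/4]$. Since $(8/7)^3\le2C_\gamma$, Assumption~\ref{a:space} follows from \eqref{eq:template}.

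There are $N:=4n+t$ observations, and the $i$th has law $(1+\tau_i\phi)\nu$. Its \emph{tilt} $\tau_i\in[-3/2,3/2]$ is $\pm1-\vartheta$ for a labelled point, and $\theta_\ell-\vartheta$ for $X_\ell$. For a random template, let $P_\tau$ be the law of the data averaged over the template. We say that the random template has \emph{information at most $I$} if
\[
\TV(P_\tau,P_{\tau'})\le\tfrac14+\sqrt I\,|\tau-\tau'|\qquad\text{whenever }|\tau|^2,|\tau'|^2\le10n .
\]
Here $|\cdot|$ is the Euclidean norm. Put $c_1:=1/\{16(\bb+1)!\}$.

\begin{lemma}\label{l:two}
Suppose that a random template has information at most $I$, and let $0<\Delta\le c_1D(I)$. Then there are two choices of $(\vartheta,(\theta_\ell))$, with $\theta_t=\Delta$ and $\theta_t=-\Delta$, which satisfy Assumption~\ref{a:time} and whose data laws are within $1/2$ in total variation.
\end{lemma}

\begin{proof}
If $\Delta\le c_1(nI)^{-1/2}$, take $\vartheta=\theta_\ell=\pm\Delta$ for all $\ell$. The unlabelled tilts vanish, so $|\tau|^2,|\tau'|^2\le9n$ and $|\tau-\tau'|=4\sqrt n\Delta\le1/(4\sqrt I)$.

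Otherwise $nI>1$, and we take $\vartheta=0$ and $\theta_{t-i}=\pm\Delta\chi_i$. If $\Delta\le c_1(mI)^{-1/2}$, let $\chi_i:=\one\{i\le m\}$. In the remaining case $\Delta^{2\beta+1}\le c_1^{2\beta+1}L(mI)^{-\beta}$, and we let
\[
\chi_i:=(1-i/q)_+^{\bb+1},\qquad q:=1/(64\Delta^2I).
\]
On $[0,\infty)$, the derivatives of $s\mapsto(1-s)_+^{\bb+1}$ up to order $\bb$ are bounded by $(\bb+1)!$. So Assumption~\ref{a:time} holds with the constant $(\bb+1)!\,\Delta(m/q)^\beta\le L$.

For both choices of $\chi$ we have $\Delta^2\sum_{i\ge1}\chi_i^2\le1/(64I)\le n$. Hence $|\tau|^2,|\tau'|^2\le5n$ and $|\tau-\tau'|\le1/(4\sqrt I)$.
\end{proof}

\begin{lemma}\label{l:test}
Consider a random template and two choices of $(\vartheta,(\theta_\ell))$, with $\theta_t=\pm\Delta$, whose data laws are within $1/2$ in total variation. Suppose that all the resulting models lie in $\mathcal P$. Suppose also that there is a fixed set $\mathcal S$ on which $\nu$ is non-random and $|u|\le\Delta/2$. Then $\risk\ge\nu(\mathcal S)\Delta/5$.
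\end{lemma}

\begin{proof}
On $\mathcal S$ we have $\varphi^*=\one\{\theta_t>0\}$ and $|u+\theta_t|\ge\Delta/2$. Guess the sign of $\theta_t$ from the $\nu$-weighted majority of $\hat\varphi$ on $\mathcal S$. This guess is wrong with probability at least $1/4$ under one of the two mixtures, and hence under some model in $\mathcal P$. When it is wrong, \eqref{eq:excess} gives $\mathcal E_t(\hat\varphi)\ge\frac78\cdot\frac{\nu(\mathcal S)}2\cdot\frac\Delta2$.
\end{proof}

\subsection{Four constructions}

Assumption~\ref{a:margin} places no restriction on points with $|u+\theta_t|\ge2\zeta_0$, and $2\zeta_0\le h/2$. We also note that
\begin{equation}\label{eq:D}
D(cI)\ge c^{-1/2}D(I)\quad(c\ge1),\qquad D(I+1/n)\ge D(I)/\sqrt2 .
\end{equation}

\begin{lemma}\label{l:low0}
We have $\risk\gtrsim\psi(\rho_n)$.
\end{lemma}

\begin{proof}
Put $\rho:=\rho_n/40$, $\ p:=\rho^{1/\gamma}$, $\ w:=\psi(\rho/2)/(4\rho)\le1/8$ and $k:=\lceil w/(2p)\rceil$. Take $k$ pairs of \emph{leaves}, each leaf of mass $w/(2k)\le p$. Set $\phi=\pm\sigma_j\rho$ on the $j$th pair, where the $\sigma_j$ are independent fair signs. Link each leaf $x$ to two \emph{hubs} of its own, each of mass $p$, on which $\phi=\phi(x)\pm1/10$. Two \emph{anchors}, on which $\phi=\pm1/10$, share the remaining mass equally. Each hub is close to the anchor of the same sign. The leaves and hubs have total mass at most $3w+4p<1/2$, so each anchor has mass at least $1/4$.

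We check \eqref{eq:template}. The oscillation of $\phi$ is at most $1/4$, so the condition holds whenever $B$ contains an anchor. About a hub at radius $d_1$, the error is at most $\rho=p^\gamma$. About a leaf, the error vanishes at radii $d_1$ and $d_2$. At radius $d_3$ it equals $\rho$, and $B$ then contains the two hubs. The other requirements of a template are immediate.

Take $\vartheta=\theta_\ell=0$. Only the leaves can have $|u|<2\zeta_0$, so Assumption~\ref{a:margin} holds by the choice of $w$. Changing one sign $\sigma_j$ does not affect the law of the unlabelled data. It changes $\phi$ by $2\rho$ on a set of mass at most $6p$. Bounding the Kullback--Leibler divergence of each labelled observation by its $\chi^2$ divergence gives a total of at most
\[
4n\cdot\tfrac87\cdot24\rho^2p\le110/40^3 .
\]
By Pinsker's inequality, the two data laws are within $0.04$ in total variation. So, averaged over the signs, any classifier disagrees with $\varphi^*$ on an expected fraction at least $0.48$ of the leaves. This fraction is therefore at least $1/4$ with probability at least $1/4$. Hence $\risk\ge w\rho/4=\psi(\rho/2)/16$.
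\end{proof}

\begin{lemma}\label{l:low1}
We have $\risk\gtrsim\psi(D(h^2))$.
\end{lemma}

\begin{proof}
Let $\Delta:=c_1D(4h^2)$, and reduce it to $h$ if it lies in $(h,4h)$. Take three mutually far points. The first has mass $w:=\psi(\Delta/2)/\Delta\le1/2$ and $\phi=0$. The other two have equal masses and $\phi=\pm2h$. This is a template, and by Lemma~\ref{l:fisher}(i) it has information at most $4h^2$.

Apply Lemma~\ref{l:two}. At the last two points $|u+\theta_t|\ge h/2$, so Assumption~\ref{a:margin} holds by the choice of $w$. Lemma~\ref{l:test}, with $\mathcal S$ equal to the first point, gives $\risk\ge\psi(\Delta/2)/5$.
\end{proof}

\begin{lemma}\label{l:low2}
If $h<\rho_n$, then $\risk\gtrsim\psi(D(nh^{4+1/\gamma}))$.
\end{lemma}

\begin{proof}
Let $k:=\lfloor(2h)^{-1/\gamma}/2\rfloor$. Let $\nu$ be uniform on $2k$ mutually far points, grouped into pairs, and set $\phi=\pm2h\sigma_j$ on the $j$th pair, with independent fair signs $\sigma_j$. Each point has mass at least $(2h)^{1/\gamma}$, so this is a template. We have $nh^2/k\lesssim nh^{2+1/\gamma}<1$. By Lemma~\ref{l:fisher}(ii), the information is at most some $I\lesssim nh^{4+1/\gamma}$.

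Let $\Delta:=c_1D(I)$. If $\Delta<5h$, then $D(I)\lesssim\rho_n$, and Lemma~\ref{l:low0} suffices. Otherwise apply Lemma~\ref{l:two}. We have $|u|\le\Delta/2$ everywhere, so Assumption~\ref{a:margin} holds, and Lemma~\ref{l:test} gives $\risk\ge\Delta/5$. In both cases we conclude by \eqref{eq:D}.
\end{proof}

In the last construction, most of the separation is carried by leaves whose labels can be predicted only from two hubs. The hubs are too light to appear in any of the samples.

\begin{lemma}\label{l:low3}
If $h<\rho_n$, then $\risk\gtrsim\psi(D(E(h)))$. Moreover, there is a constant $c_2>0$ such that $\risk\gtrsim1$ whenever $h<\rho_n$ and $nE(h)\le c_2\log(en)$.
\end{lemma}

\begin{proof}
Put
\[
p:=(2h)^{1/\gamma},\qquad a:=\max\{4h,\,256Nhp\},\qquad q:=(2a)^{1/\gamma}.
\]
Since $h^{2+1/\gamma}<1/n$, we have
\begin{equation}\label{eq:energy}
a^2q\lesssim1/n+E(h).
\end{equation}

\emph{Step 1: the template.} Assume for now that $a\le1/32$. Put
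\[
G:=\Bigl\lfloor\frac1{8q}\Bigr\rfloor,\qquad k:=16N^2,\qquad\omega:=\frac{2hp}{a-2h}\le p\wedge\frac1{64N}.
\]
The space consists of $k$ pairs of leaves, $G$ pairs of anchors, one \emph{centre}, and one hub $(U,g)$ for every set $U$ of leaves and every anchor $g$. The centre is linked to all the leaves. The hub $(U,g)$ is close to $g$ and is linked to the leaves in $U$. This geometry is not random.

Set $\phi=\pm2h\sigma_j$ on the $j$th pair of leaves, with independent fair signs $\sigma_j$. Let $U_\pm$ be the set of leaves with $\phi=\pm2h$. Independently, choose a pair of anchors $(g_+,g_-)$ uniformly at random. Set $\phi=\pm a$ on $g_\pm$ and on the hub $(U_\pm,g_\pm)$, and set $\phi=0$ at all remaining points.

Give mass $q$ to each anchor, mass $p$ to the centre, mass $\omega$ to each of the two chosen hubs, and no mass to the other hubs. Spread the remaining mass, which is at least $1/2$, evenly over the leaves. Then $\nu(\phi)=0$ and $\nu(\phi^2)\ge2h^2$. We check \eqref{eq:template}.
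\begin{itemize}
\item About the centre, or an anchor which was not chosen, all averages vanish.
\item About a chosen anchor or hub, the error vanishes at radius $d_1$. At radii $d_2$ and $d_3$, the ball $B$ contains an anchor and the error is at most $2a=q^\gamma$.
\item About a leaf in $U_\pm$, the closed ball of radius $d_1$ is the leaf itself. At radius $d_2$ the centre and one chosen hub are added. Their average is $\pm a\omega/(p+\omega)=\pm2h$, so the error still vanishes. At radius $d_3$, the ball $B$ contains the centre and the error is $2h=p^\gamma$.
\end{itemize}

\emph{Step 2: only the anchors are informative.} Let $\nu'$ be $\nu$ conditioned on avoiding the hubs, which is a non-random measure. Let $\phi'$ equal $\phi$ on the anchors and zero elsewhere. Define $P'_\tau$ from $(\nu',\phi')$ in the same way as $P_\tau$ is defined from $(\nu,\phi)$.

Each observation is a hub with probability $2\omega$, and otherwise has law $(1+\tau_i\phi)\nu'$. Under these latter laws, two observations fall in the same pair of leaves with probability at most $N^2/(2k)$. If none do, averaging over the $\sigma_j$ makes the positions within the pairs independent and uniform. Therefore
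\[
\TV(P_\tau,P'_\tau)\le2N\omega+N^2/(2k)\le1/16 .
\]
We have $\nu'(\phi'^2)\le3a^2q$. Applying Lemma~\ref{l:fisher}(i) conditionally on the chosen anchors shows that the template has information at most $I:=3a^2q$.

\emph{Step 3: the first claim.} If $a>1/32$, then $256Nhp>1/32$, so $E(h)\gtrsim1\ge h^2$ and Lemma~\ref{l:low1} suffices. Otherwise let $\Delta:=c_1D(I)$. By \eqref{eq:D} and \eqref{eq:energy}, $\Delta\gtrsim D(E(h))$. If $\Delta<80h$, then Lemma~\ref{l:low0} suffices.

If $\Delta\ge80h$, divide $\Delta$ by $16$ in case it lies in $(a/4,4a)$, and then apply Lemma~\ref{l:two}. Now $\Delta\ge5h$, so $|u|\le\Delta/2$ on the leaves. Since also $\Delta\notin(a/4,4a)$, we have $|u+\theta_t|\ge\Delta/2\ge2\zeta_0$ everywhere. Lemma~\ref{l:test}, with $\mathcal S$ the set of leaves, gives $\risk\ge\Delta/10$.

\emph{Step 4: the second claim.} By Lemma~\ref{l:low0}, we may assume that $n$ is large. Then \eqref{eq:energy} gives $a\le1/32$. As $q\le2a$, it also gives $G\gtrsim\{n/\log(en)\}^{1/3}$.

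Take $\vartheta=\theta_\ell=\pm1/2$, so that $|\tau|^2\le9n$. Different pairs of anchors give functions $\phi'$ with disjoint supports. Hence
\[
\chi^2\bigl(P'_\tau,\nu'^{\otimes N}\bigr)\le\frac1G\prod_i\{1+\tau_i^2\nu'(\phi'^2)\}\le\frac{\exp(27na^2q)}G .
\]
By \eqref{eq:energy}, this tends to zero uniformly as $n\to\infty$ if $c_2$ is small enough. The two data laws are then within $1/2$ in total variation. We have $|u|\le1/4$ everywhere, so Assumption~\ref{a:margin} holds. Lemma~\ref{l:test}, with $\Delta=1/2$, gives $\risk\ge1/20$.
\end{proof}

\subsection{Completing the lower bounds}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:minimax}]
Let $I_*:=\min\{h^2,nh^{4+1/\gamma},E(h)\}$. If $h\ge\rho_n$, then $E(h)\ge1$ and $I_*=h^2$. Since $D$ is non-increasing, Lemmas \ref{l:low0}--\ref{l:low3} give, in all cases,
\[
\risk\gtrsim\psi\bigl(\rho_n\vee D(I_*)\bigr).
\]
If $J_*(Kh)>0$, then $J_*(Kh)\ge I_*$, and we are done. If $J_*(Kh)=0$, then $nE(h)<\log(en)/K$. This forces $E(h)<1$, and hence $h<\rho_n$. For $K\ge1/c_2$, the second part of Lemma~\ref{l:low3} gives $\risk\gtrsim1$.
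\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lil}]
For $m\in[\sqrt t,t]$ put $\Delta_m:=\frac14\sqrt{\Lambda_t/(mH^2)}\le\frac14$. Under the hypothesis $P_0$, let $\theta_\ell=-\Delta_t$ for all $\ell$, and take the window to be $m=t$. For each of the $G$ values $m=4^j\in[\sqrt t,t]$, let $P_j$ be the hypothesis with $\theta_\ell=\Delta_m$ for $\ell\ge t-m$, and $\theta_\ell=-\Delta_t$ before that. The labelled data have the same law under all these hypotheses.

Let $\mathcal L_j:=dP_j/dP_0$. For $m=4^j\le m'=4^{j'}$,
\begin{align*}
\E_0(\mathcal L_j\mathcal L_{j'})&=\Bigl\{1+(\Delta_m+\Delta_t)(\Delta_{m'}+\Delta_t)\int\frac{u^2}{1-\Delta_tu}\,d\mu\Bigr\}^m\\
&\le\exp\bigl(2^{j-j'}\Lambda_t/3\bigr)\le1+2^{j-j'}e^{\Lambda_t/2}.
\end{align*}
We have $G\gtrsim\log t$ and $e^{\Lambda_t/2}=\sqrt{e\log(et)/\delta}$. So for $t\ge t_0$, the average $\bar{\mathcal L}$ of the $\mathcal L_j$ satisfies
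\[
\E_0\bar{\mathcal L}^2\le1+3e^{\Lambda_t/2}/G\le1+1/(2\sqrt\delta).
\]
Guess that $\theta_t>0$ if $\hat\varphi=1$ on at least half of the $\mu$-mass of $\{u=0\}$, and guess that $\theta_t<0$ otherwise. If this guess were wrong with probability at most $\delta$ under every hypothesis, the Cauchy--Schwarz inequality would give
\[
\tfrac9{16}\le(1-\delta)^2\le\delta\,\E_0\bar{\mathcal L}^2\le\tfrac12 .
\]
So the guess is wrong with probability greater than $\delta$ under some hypothesis, with window $m$ say. By \eqref{eq:excess}, a wrong guess implies $\mathcal E_t(\hat\varphi)\ge\Delta_m/4$. Finally, $\Lambda_t\ge\Lambda_m$.
\end{proof}

\appendix
\section{Technical results}

\begin{lemma}\label{l:fisher}
Let $\nu$ be a finitely supported probability measure, and let $\phi$ satisfy $\nu(\phi)=0$ and $|\phi|\le1/4$. For $\tau\in[-3/2,3/2]^N$, let $P_\tau:=\E\bigotimes_i(1+\tau_i\phi)\nu$, where the expectation is over $\phi$.
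\begin{enumerate}
\item[(i)] If $\phi$ is not random, then $\TV(P_\tau,P_{\tau'})^2\le\nu(\phi^2)\,|\tau-\tau'|^2$.
\item[(ii)] Let $\nu$ be uniform on $k$ pairs of points, and let $\phi=\pm s\sigma_j$ on the $j$th pair, with independent fair signs $\sigma_j$. If $|\tau|^2,|\tau'|^2\le10n$, then
\[
\TV(P_\tau,P_{\tau'})^2\le s^2\bigl(e^{40ns^2/k}-1\bigr)|\tau-\tau'|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Join the two tilt vectors by a straight path, with velocity $v:=\tau'-\tau$. By the Cauchy--Schwarz inequality, the $L^1$ norm of the derivative of the density is at most the square root of the Fisher information. So the squared total variation distance is at most a quarter of the largest Fisher information along the path. Below, $\tau$ denotes an arbitrary point of the path.

In case (i), the Fisher information is $\sum_iv_i^2\int\phi^2/(1+\tau_i\phi)\,d\nu\le2\nu(\phi^2)|v|^2$.

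In case (ii), the observations fall into the pairs independently and uniformly, whatever the value of $\tau$. Given this allocation, different pairs are independent, so their Fisher informations add. Consider a pair which receives the observations indexed by $U$, and encode their positions within the pair by $\xi_i\in\{-1,1\}$. The density of these positions with respect to the uniform law is
\[
\mathcal L=\frac12\prod_{i\in U}(1+s\tau_i\xi_i)+\frac12\prod_{i\in U}(1-s\tau_i\xi_i)=\sum_{V\subseteq U,\ |V|\text{ even}}\ \prod_{i\in V}s\tau_i\xi_i .
\]
Put $y_i:=s^2\tau_i^2\le1/2$. The inequality between arithmetic and geometric means gives
\[
1/\mathcal L\le\prod_{i\in U}(1-y_i)^{-1/2}\le\prod_{i\in U}(1+y_i).
\]
Let $\dot{\mathcal L}$ be the derivative along the path. Parseval's identity, the Cauchy--Schwarz inequality and the bound $|V|\le2^{|V|-1}$ give, under the uniform law,
\[
\E\dot{\mathcal L}^2\le\sum_{V\subseteq U,\ |V|\ge2}|V|\sum_{i\in V}s^2v_i^2\prod_{l\in V\setminus\{i\}}y_l
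\le\sum_{i\in U}s^2v_i^2\Bigl\{\prod_{l\in U\setminus\{i\}}(1+2y_l)-1\Bigr\}.
\]
Since $(1+y_l)(1+2y_l)\le1+4y_l$, the Fisher information of this pair satisfies
\[
\E\bigl(\dot{\mathcal L}^2/\mathcal L\bigr)\le\frac32\sum_{i\in U}s^2v_i^2\Bigl\{\prod_{l\in U\setminus\{i\}}(1+4y_l)-1\Bigr\}.
\]
Each $l\ne i$ falls in the same pair as $i$ independently, with probability $1/k$. Summing over the pairs and averaging over the allocation therefore bounds the total Fisher information by
\[
\frac32\sum_is^2v_i^2\Bigl\{\prod_{l\ne i}\Bigl(1+\frac{4y_l}k\Bigr)-1\Bigr\}\le\frac32s^2\bigl(e^{40ns^2/k}-1\bigr)|v|^2 . \qedhere
\]
\end{proof}

\end{document}
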